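# Optimal Families of Orthogonal de Bruijn Sequences from Local Alphabet Orderings

Claude

*Autonomous unpublished manuscript*

## Abstract

Two de Bruijn sequences of order $n$ are orthogonal if they share no factor of length $n+1$. Equivalently, they are arc-disjoint Hamiltonian cycles of the de Bruijn graph. Over $d$ symbols at most $d-1$ such sequences can be pairwise orthogonal, and Bond and Iványi conjectured in 1987 that this bound is attained for every $n\ge2$. In this paper we prove the conjecture for all $d$ and $n$. Our main tool is a sliding recoding, which we describe using the notion of *local ordering*, introduced for the design of Burrows-Wheeler transforms, in which the order of the alphabet depends on the last few symbols read. We show that an optimal family of order $k$ defines a local ordering, and that recoding by this ordering turns a suitable structure of order two into an optimal family of order $k+2$. We then construct these structures explicitly.

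## 1 Introduction

A de Bruijn sequence of order $n$ is a circular string in which every string of length $n$ occurs exactly once. Many applications need several such sequences that overlap as little as possible. In a de Bruijn interconnection network, arc-disjoint Hamiltonian cycles provide rings that survive link failures [10]. In the design of DNA sequences, they provide complete sets of $n$-mers with no longer factor in common [9].

Let $\Omega(d,n)$ be the maximum number of pairwise orthogonal de Bruijn sequences of order $n$ over $d$ symbols. Each of them continues the factor $0^n$ with a different nonzero symbol, so $\Omega(d,n)\le d-1$. Bond and Iványi [3] conjectured that equality holds for all $d,n\ge2$; see also Kása [7]. Barth, Bond and Raspaud [2] posed the case $n=2$ in terms of compatible Euler tours. To our knowledge, the best lower bound valid for all alphabets is $\lfloor d/2\rfloor$ [9].

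In this paper we prove that $\Omega(d,n)=d-1$ for all $d,n\ge 2$. Our construction resembles an idea of Giancarlo, Manzini, Rosone and Sciortino [5]: replace the fixed order of the alphabet with orderings that depend on the context. They use these orderings to sort the rotations of a string. We use them to recode a string, replacing each symbol with its rank in the ordering selected by the preceding $k$ symbols. Three properties of this recoding drive the proof:

**1)** it pulls arc-disjoint subgraphs back to arc-disjoint subgraphs;

**2)** it preserves the local operations that join two cycles;

**3)** the orderings can be chosen so that a constant string of ranks decodes to a de Bruijn sequence of order $k$.

By the third property, a single loop in the recoded graph suffices to connect its entire preimage.

In Section 3 we use these properties to reduce the conjecture to a statement about order two. In Section 4 we prove that statement for all but a few alphabet sizes. In Section 5 we treat the remaining sizes and complete the proof.

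## 2 Notation and background

Let $\Sigma$ be an alphabet of size $d$. The de Bruijn graph $B(d,n)$ has vertex set $\Sigma^n$ and arc set $\Sigma^{n+1}$. The arc $axb$, with $a,b\in\Sigma$, goes from $ax$ to $xb$, and we call $x\in\Sigma^{n-1}$ its *context*. The *loops* are the arcs $z^{n+1}$. Thus $\Omega(d,n)$ is the maximum number of arc-disjoint Hamiltonian cycles in $B(d,n)$. A subgraph is *connected* if its underlying undirected graph is.

A *cycle cover* is a set of arcs containing exactly one arc into, and one arc out of, every vertex. It is specified by a permutation $\pi_x$ of $\Sigma$ for each context $x$, its arcs being $ax\pi_x(a)$. This is the description behind the correspondence between de Bruijn sequences and Burrows-Wheeler transforms [6]. Removing $d-1$ arc-disjoint cycle covers from $B(d,n)$ leaves one more cycle cover.

### 2.1 Known constructions

For $n=1$ the problem is classical. The following is the only result on disjoint Hamiltonian cycles that we use without proof. The case of odd $d$ follows from Walecki's construction, and the case of even $d\ge8$ is due to Tillson [11].

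**Theorem 1.** If $d\ge2$ and $d\notin\{4,6\}$, the complete symmetric digraph on $d$ vertices decomposes into $d-1$ directed Hamiltonian cycles. That is, $\Omega(d,1)=d-1$.

Rowley and Bose [10] used translates of maximal-length linear sequences to prove the conjecture when $d$ is a power of two. Barth, Bond and Raspaud [2] proved $\Omega(d,2)\ge\varphi(d)$, with $\varphi$ Euler's function, which settles $n=2$ for prime $d$. Lin, Ward, Jain and Skiena [9] proved the bound $\lfloor d/2\rfloor$.

Some of our ingredients have a long history. Lifting a cycle through a sliding map and then joining the lifted cycles is Lempel's method [8], extended to larger alphabets in [1]. Orderings of a cyclic group with distinct consecutive differences go back to Walecki and to the R-sequencings of [4]. Looking for one sequence whose images under a cyclic permutation of $d-1$ symbols are orthogonal was proposed in [7].

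## 3 Hamiltonian cycles based on local orderings

### 3.1 Joining cycles

**Definition 2.** Let $F$ be a cycle cover with permutations $\pi_x$, and let $a\ne a'$. The *switch* at context $x$ with *tails* $\{a,a'\}$ consists of the arcs $ax\pi_x(a)$ and $a'x\pi_x(a')$ of $F$, together with the two *extra arcs* $ax\pi_x(a')$ and $a'x\pi_x(a)$. A *switched cover* is the union of a cycle cover and some of its switches, where switches at the same context have disjoint tails.

To *toggle* a switch is to exchange its two pairs of arcs. Switches can be toggled independently, and the result is always a cycle cover. If $ax$ and $a'x$ lie on different cycles, toggling merges those cycles.

**Lemma 3.** A connected switched cover contains a Hamiltonian cycle.

*Proof.* Among the cycle covers obtained by toggling, take one with the fewest cycles. If it has more than one, some arc of the switched cover joins two of them. This arc belongs to a switch whose vertices $ax$ and $a'x$ lie on different cycles. Toggling that switch reduces the number of cycles, a contradiction. ∎

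### 3.2 Raising the order

Fix $k\ge1$. A *local ordering* assigns an ordering of $\Sigma$ to each $u\in\Sigma^k$ [5]. We write $c(ub)$ for the rank of $b$ in the ordering assigned to $u$, and we name the $d$ ranks by the symbols of $\Sigma$. Thus $b\mapsto c(ub)$ is a permutation of $\Sigma$ for every $u$.

We call the local ordering *two-sided* if $a\mapsto c(au)$ is also a permutation for every $u\in\Sigma^k$. Equivalently, for each rank $y$, the arcs of $B(d,k)$ with $c=y$ form a cycle cover. The associated recoding is
$$\Phi(s_1\cdots s_{k+j})=c(s_1\cdots s_{k+1})\,c(s_2\cdots s_{k+2})\cdots c(s_j\cdots s_{k+j}).$$
It maps vertices and arcs of $B(d,n+k)$ to vertices and arcs of $B(d,n)$. A walk starting at $\Phi(v)$ lifts to a unique walk starting at $v$, because each rank determines the next symbol.

**Lemma 4.** For a two-sided local ordering, the preimage under $\Phi$ of a switched cover of $B(d,n)$ is a switched cover of $B(d,n+k)$, and the preimage of a cycle cover is a cycle cover. Arc-disjoint subgraphs have arc-disjoint preimages.

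*Proof.* Fix a context $X$ of $B(d,n+k)$, and let $X'$ and $X''$ be its prefix and suffix of length $k$. Then
$$\Phi(aXb)=c(aX')\,\Phi(X)\,c(X''b).$$
Both $a\mapsto c(aX')$ and $b\mapsto c(X''b)$ are permutations. Hence the arcs of the preimage at $X$ are a relabelled copy of the original arcs at $\Phi(X)$. Being a cycle cover or a switched cover is a condition on each context separately, which proves the first claim. The last claim holds for preimages under any map. ∎

**Theorem 5.** Suppose that $B(d,2)$ contains $d-1$ arc-disjoint connected switched covers, each containing a loop. Then $\Omega(d,2)=d-1$. Moreover, for every $k\ge1$, if $\Omega(d,k)=d-1$ then $\Omega(d,k+2)=d-1$.

*Proof.* The first claim is Lemma 3. For the second, let $\Gamma_1,\dots,\Gamma_{d-1}$ be the switched covers, and let $\Gamma_i$ contain the loop $z_iz_iz_i$. The symbols $z_i$ are distinct.

Take arc-disjoint Hamiltonian cycles $H_1,\dots,H_{d-1}$ of $B(d,k)$. Give rank $z_i$ to the arcs of $H_i$, and give the remaining rank to the remaining arcs. This defines a two-sided local ordering. By Lemmas 3 and 4, it suffices to show that each $\Phi^{-1}(\Gamma_i)$ is connected.

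By Lemma 3, every vertex of $\Gamma_i$ has a walk to $z_iz_i$. Lifting such walks, every vertex of $\Phi^{-1}(\Gamma_i)$ reaches a vertex of $\Phi^{-1}(z_iz_i)$.

The vertices of $\Phi^{-1}(z_iz_i)$ are exactly the factors of length $k+2$ of the circular string spelled by $H_i$. Consecutive factors are joined by an arc that recodes to $z_iz_iz_i$. Hence these vertices all lie on one cycle of $\Phi^{-1}(\Gamma_i)$. ∎

## 4 Seeds of order two

In this section $m=d-1$ and $\Sigma=\mathbb Z_m\cup\{\infty\}$. Symbols of $\mathbb Z_m$ are called *finite*. The group $\mathbb Z_m$ acts on strings by adding a constant to every symbol, with $\infty+t=\infty$.

The orbit of an arc $awb$ with $w$ finite is determined by its *key* $(a-w,b-w)$. The orbit of $a\infty b$, with $a,b$ finite, is determined by $b-a$. The arcs $a\infty\infty$ with $a$ finite form one orbit, and so do the arcs $\infty\infty b$.

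**Definition 6.** A *seed* is a connected switched cover of $B(d,2)$ whose arcs lie in distinct orbits, and which contains a loop but not the loop $\infty\infty\infty$.

Every arc other than $\infty\infty\infty$ has an orbit of size $m$. Therefore the $m$ translates of a seed are arc-disjoint and satisfy the hypothesis of Theorem 5.

### 4.1 Covers defined by a list

A *list* is an ordering $v_1,\dots,v_{m-1}$ of the nonzero elements of $\mathbb Z_m$ whose consecutive differences $v_{j+1}-v_j$ are distinct. Exactly one nonzero residue $g$ does not occur as a difference. A list defines three permutations of $\Sigma$:

- $\sigma$ fixes $0$ and has the cycle $(\infty\ v_1\ \cdots\ v_{m-1})$;
- $\gamma$ fixes $\infty$ and maps each finite $a$ to $a+g$;
- $\rho$ fixes $0$ and $\infty$, and maps $v_j$ to $v_{m-j}$.

A permutation $\lambda$ of $\Sigma$ is *admissible* if $\lambda(\infty)\ne\infty$ and the differences $\lambda(a)-a$, over all $a$ such that $a$ and $\lambda(a)$ are finite, are distinct. Given a list and an admissible $\lambda$, let $F$ be the cycle cover that uses $\lambda$ at context $\infty$ and $\sigma$ at every finite context.

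**Lemma 7.** The arcs of $F$ lie in distinct orbits. The arcs $aw\gamma(a)$, with $w$ finite, lie in orbits not used by $F$, and two of them share an orbit only if they have the same value of $a-w$.

*Proof.* At context $\infty$ the claim follows from admissibility. Consider an arc $aw\sigma(a)$ with $w$ finite. If its key has two finite entries, their difference $\sigma(a)-a$ determines $a$, and then the key determines $w$. If one entry is $\infty$, then $a$ is $\infty$ or $v_{m-1}$, according to which entry it is, and the other entry determines $w$.

The key of $aw\gamma(a)$ is $(a-w,a-w+g)$ or $(\infty,\infty)$. No arc of $F$ has a key of either form. ∎

**Lemma 8.** Deleting the arcs of $F$ at context $\infty$ leaves the loop at $00$ and, for each $b\in\Sigma$, a path $P_b$ from $\infty b$ to $\rho(b)\infty$. In $F$, the path $P_b$ is followed by $P_{\lambda\rho(b)}$. The path $P_0$ contains all vertices with exactly one symbol $0$. For $j\le m-3$, the path $P_{v_j}$ contains the vertex $v_2v_{j+2}$.

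*Proof.* The path $P_\infty$ is the single vertex $\infty\infty$. The other paths spell
$$P_0:\ \infty\,0\,v_1\,0\,v_2\cdots v_{m-1}\,0\,\infty,\qquad
P_{v_j}:\ \infty\,v_j\,v_1\,v_{j+1}\,v_2\cdots v_{m-1}\,v_{m-j}\,\infty .$$
The vertex $v_pv_q$ lies on $P_{v_{q-p}}$ if $p<q$, and on $P_{v_{p-q+1}}$ otherwise. So every vertex other than $00$ is covered. The arc of $F$ leaving $\rho(b)\infty$ enters $\infty\,\lambda\rho(b)$. ∎

### 4.2 Alphabets of even size

**Lemma 9.** Suppose that $g=1$ and $\sigma(-1)=1$. Let $X\subseteq\mathbb Z_m$ contain $0$ and no two elements that differ by $1$. Suppose that every cycle of $F$, other than the loop and the cycle through $P_0$, contains a vertex $(-1)w$ with $w\in X$. Then a seed exists.

*Proof.* Add to $F$ the switch with tails $\{-1,0\}$ at each context $w\in X$. Its extra arcs are $(-1)w0$ and $0w1$. By Lemma 7 and the assumption on $X$, all arcs lie in distinct orbits.

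The switch at $0$ joins the loop to $P_0$. For $w\ne0$, the switch at $w$ joins the cycle containing $(-1)w$ to the vertex $0w$ of $P_0$. Hence the switched cover is connected, and it contains the loop $000$. ∎

**Theorem 10.** A seed exists for every even $d\ge8$.

*Proof.* Write $m=2k+1$ with $k\ge3$, and let $h=\lceil k/2\rceil$. Take the ordering
$$k,\quad -1,\,1,\,-2,\,2,\dots,-(h-1),\,h-1,\,-h,\quad -(h+1),\,h,\,-(h+2),\,h+1,\dots,-k,\,k-1 .$$
Its consecutive differences modulo $m$ are:

- $k$ and $2k$, at the two junctions between the three groups;
- $2j$ and $2k-2j$, for $1\le j\le h-1$;
- $2j+1$, for $h\le j\le k-1$;
- $2k-2j-1$, for $h\le j\le k-2$.

For either parity of $k$, these are $2,\dots,2k$, each once. So we have a list with $g=1$, $v_2=-1$ and $\sigma(-1)=1$.

Reading the list from both ends shows that $\rho$ exchanges $k$ and $k-1$, and that
$$\rho(j)=k-1-j\quad(1\le j\le k-2),\qquad \rho(-j)=-(k+1-j)\quad(1\le j\le k).$$
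There is one exception: for odd $k$, the symbols $h-1$ and $-h$ are exchanged instead of being fixed.

Let $\lambda(a)=k+1-a$ for finite $a\ne0$, let $\lambda(0)=\infty$, and let $\lambda(\infty)=k+1$. This permutation is admissible because $m$ is odd. Apart from the exception, $\lambda\rho$ acts on $\{1,\dots,k\}$ as addition of $2$ modulo $k$, and it has the further cycle
$$0\to\infty\to-k\to-(k-1)\to\cdots\to-1\to0 .$$

If $k$ is odd, the symbols $1,\dots,k$ would form a single cycle. The exception exchanges the images of $h-1$ and $-h$, and so merges the two cycles. Lemma 9 applies with $X=\{0\}$.

If $k$ is even, the symbols $1,\dots,k$ form two cycles, one containing $h-1$ and the other containing $h$. We have $\sigma^2(h-1)=-(h+1)$ and $\sigma^2(h)=h+1$. By Lemma 8, the corresponding cycles of $F$ contain the vertices $(-1)w$ with $w=-(h+1)$ and $w=h+1$, respectively. Take $X=\{0,h+1,-(h+1)\}$. Its differences are $\pm(h+1)$ and $\pm(k+2)$, none of which is $\pm1$ since $k\ge4$. Lemma 9 applies. ∎

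### 4.3 Alphabets of odd size

For odd $d$ we use $\gamma$ at context $0$. This releases a set of orbits from which the switches can be built.

**Lemma 11.** Suppose that $\lambda\rho$ is a single cycle, and that the list has consecutive entries $p,x,r$ with
$$\sigma(p-x)=r-x,\qquad p\ne2x .$$
Suppose also that one of the following holds:

1. $\gcd(g,m)=1$;
2. $\gcd(g,m)=2$, and there are finite $q,q'\notin\{0,x,p,p-x\}$ of opposite parity with $\sigma(q)=q'+g$ and $\sigma(q')=q+g$.

Then a seed exists.

*Proof.* Let $F'$ be $F$ with $\gamma$ in place of $\sigma$ at context $0$. By Lemma 7 its arcs lie in distinct orbits. Moreover, the orbits $O_a$ of the removed arcs $a\,0\,\sigma(a)$ are distinct and unused.

In $F'$ the path $P_0$ shrinks to $\infty\,0\,\infty$, and the other paths are unchanged. Since $\lambda\rho$ is a single cycle, all these paths lie on one cycle $C$. The remaining vertices are $a0$ and $0a$ with $a$ finite. They form one cycle for each coset of the subgroup generated by $g$.

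Add the following switches, the third only in case 2.

| Context | Tails | Extra arcs | Their orbits |
|---|---|---|---|
| $x$ | $\{p,\ x\}$ | $xxx$ and $pxr$ | $O_0,\ O_{p-x}$ |
| $-x$ | $\{0,\ p-x\}$ | $0\,(-x)\,(r-x)$ and $(p-x)\,(-x)\,0$ | $O_x,\ O_p$ |
| $0$ | $\{q,\ q'\}$ | $q\,0\,\sigma(q)$ and $q'\,0\,\sigma(q')$ | $O_q,\ O_{q'}$ |

The elements $0,p-x,x,p$ are distinct because $p\ne2x$. So the listed orbits are distinct, and the first two switches have disjoint tails even if $x=-x$.

The first switch supplies a loop. The second joins a coset cycle, at the vertex $0(-x)$, to the vertex $(p-x)(-x)$ of $C$. In case 2, the third joins the two coset cycles. ∎

In both applications we obtain $\lambda$ as follows. Suppose that $\rho$ fixes a finite $e$, and that the values $\rho(a)-a$, for finite $a\ne e$, are distinct. Put
$$\lambda(a)=\rho(a)+1\ \ (a\ne e,\infty),\qquad \lambda(e)=\infty,\qquad \lambda(\infty)=e+1. \tag{1}$$
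Then $\lambda$ is admissible. The permutation $\lambda\rho$ is the cycle $b\mapsto b+1$ with $\infty$ inserted after $e$.

**Theorem 12.** A seed exists for every odd $d\ge9$ with $d\ne11$.

*Proof.* Write $m=2k$.

*Case $k$ even, $k\ge4$.* Take the ordering
$$-1,\,1,\,-2,\,2,\dots,-(k-1),\,k-1,\,k .$$
Its differences are $2j$ and $-(2j+1)$ for $1\le j\le k-1$. So it is a list with $g=-1$.

We have $\rho(a)=k-a$ for $1\le a\le k-1$, and $\rho(a)=k-1-a$ for $k\le a\le2k-1$. The values $\rho(a)-a$ are distinct within each range and have different parities in the two ranges. Hence (1) applies with $e=0$.

The entries $p=k/2-1$, $x=-k/2$, $r=k/2$ are consecutive. They satisfy $\sigma(p-x)=\sigma(k-1)=k=r-x$ and $p\ne2x$. Case 1 of Lemma 11 applies.

*Case $k=2h+1$, $h\ge3$.* Let $t_0,\dots,t_{k-1}$ be the sequence
$$0,\ k-1,\ 1,\ k-2,\ 2,\ \dots,\ h+1,\ h,$$
so that $t_i-t_{i-1}=(-1)^{i-1}(k-i)$. Take the ordering
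$$t_1,\dots,t_{k-1},\quad t_{k-1}+k,\dots,t_1+k,\ t_0+k .$$
Its differences are $k$ and $\pm1,\dots,\pm(k-1)$, except for $+(k-1)$. So it is a list with $g=k-1$, and $\gcd(g,m)=2$.

Here $\rho(t_i)=t_{i-1}+k$ for $1\le i\le k-1$. It follows that $\rho(a)=-a$ for $-h\le a\le h$, that $\rho(a)=-1-a$ for $h+1\le a\le k+h-1$, and that $\rho$ fixes $k+h$. The same parity argument shows that (1) applies with $e=k+h$.

Take $p=t_{h-1}$, $x=t_h$ and $r=t_{h+1}$.

- If $h$ is even, then $p-x=h+1$, $r-x=h$ and $x=h/2$.
- If $h$ is odd, then $p-x=k+h$, $r-x=k+h+1$ and $x=k-(h+1)/2$.

In both cases $\sigma(p-x)=r-x$ and $p-x\ne x$.

Finally, take $q=k-1$ and $q'=k+2$, which have opposite parity. Then $\sigma(q)=1=q'+g$ and $\sigma(q')=2k-2=q+g$. Since $h\ge3$, both $p$ and $x$ lie in $\{1,\dots,k-2\}$, and $p-x\notin\{q,q'\}$. Case 2 of Lemma 11 applies. ∎

## 5 Small alphabets and the main theorem

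### 5.1 The remaining seeds

**Lemma 13.** A seed exists for $d\in\{5,6,7,11\}$.

*Proof.* For $d=11$, take the list $9,1,4,8,6,5,2,7,3$. Its differences are $2,3,4,8,9,7,5,6$, so $g=1$ and $\sigma(-1)=1$. Let $\lambda\rho$ be the cycle
$$(\infty\ 3\ 4\ 0\ 1\ 9\ 6\ 2\ 8\ 5\ 7).$$
The finite differences of $\lambda$, in the order of this cycle, are $5,8,1,2,3,6,4,0,9$. So $\lambda$ is admissible, and Lemma 9 applies with $X=\{0\}$.

For $d=5,6,7$ we give a de Bruijn sequence of order two, writing `*` for $\infty$.

```
d = 5:  **00*101*312022113*233032
d = 6:  **00*1443402*2331304*3224201*4112103
d = 7:  **003155130*14524425411*5320122102*433405*23*3504
```

In each circular string, the triples with finite middle symbol have distinct keys. The table lists the keys that do not occur, the differences $b-a$ of the triples $a\infty b$ with $a,b$ finite, and the switches to be added.

| $d$ | Unused keys | Differences at $\infty$ | Switches (context; tails) |
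|---|---|---|---|
| 5 | $(0,0),(1,2),(2,3),(3,1),(\infty,\infty)$ | $1,2,3$ | $(0;\{0,\infty\})$ |
| 6 | $(j,2j)$ for $j\in\mathbb Z_5$, and $(\infty,\infty)$ | $1,0,4,3$ | $(0;\{0,\infty\})$, $(0;\{2,3\})$ |
| 7 | $(j,j)$ for $j\in\mathbb Z_6$, and $(\infty,\infty)$ | $1,4,2,3,0$ | $(5;\{1,5\})$ |

The extra arcs are $000$ and $\infty0\infty$ for $d=5$. They are $000$, $\infty0\infty$, $204$ and $301$ for $d=6$, and $555$ and $151$ for $d=7$. In each case they include a loop and have distinct unused keys. ∎

Theorem 1 is not available for $d=6$, so order three needs its own argument.

**Lemma 14.** $\Omega(6,3)=5$.

*Proof.* Let $\Gamma$ be the seed for $d=6$ given above. Identify $\Sigma$ with $\mathbb Z_6$ by $\theta(\infty)=0$ and $\theta(j)=j+1$ for $0\le j\le4$. Use the two-sided local ordering with $k=1$ defined by $\theta(c(ab))=\theta(b)-\theta(a)$. By Lemmas 3 and 4, it suffices to show that $\Phi^{-1}(\Gamma+z)$ is connected for each $z\in\mathbb Z_5$.

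The group $\mathbb Z_6$ acts on this preimage by adding a constant to all $\theta$-values. It is transitive on each fibre of $\Phi$, and hence on the components. Since the group is abelian, all components have the same stabilizer.

A closed walk of $\Gamma+z$ whose symbols have $\theta$-sum $s$ lifts to a walk from a vertex to its translate by $s$. Thus $s$ belongs to the stabilizer.

The loop of $\Gamma+z$ has sum $z+1$, which generates $\mathbb Z_6$ for $z=0,4$. The seed also contains the closed walk spelling the circular string $4\,\infty\,3\,2\,2\,4\,2\,0$, which uses the extra arc $204$. Its translates by $z=1,2,3$ have sums $21,23,15$, respectively. Together with the loop sums $2,3,4$, these generate $\mathbb Z_6$ in each case. ∎

### 5.2 Three and four symbols

For $d=3$ no switch is available, since its extra arcs would leave no room for a second cycle. We instead modify both cycles at the same context.

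**Lemma 15.** $\Omega(3,n)=2$ for every $n\ge1$.

*Proof.* The case $n=1$ is Theorem 1. Let $H_1,H_2$ be arc-disjoint Hamiltonian cycles of $B(3,n)$, with $\Sigma=\mathbb Z_3$. Use the local ordering $c(ab)=b-a$.

The symbols of $H_i$ sum to $0$. Hence the cycle cover $\Phi^{-1}(H_i)$ of $B(3,n+1)$ consists of three cycles, which are permuted cyclically by adding $1$ to every symbol.

Consider the context $X=0\,1\,2\,0\cdots$ of length $n$. Let $e=-1$ and $e'=n\bmod3$, so that $Xe'=eX+1$. Let $f_i$ be the permutation of $\Phi^{-1}(H_i)$ at $X$, and let $a_i=f_i^{-1}(e')$.

The arc $eXe'$ recodes to a loop, so $a_i\ne e$. Disjointness gives $a_1\ne a_2$. The successor of $a_iX$ is $eX+1$, so $a_iX$ and $eX$ lie on different cycles of $\Phi^{-1}(H_i)$.

Let $\tau_1=(a_1\ e)$. In $\Phi^{-1}(H_2)$, the vertex $a_1X$ lies on a different cycle from at least one of $eX$ and $a_2X$. Choose $\tau_2\in\{(a_1\ e),(a_1\ a_2)\}$ accordingly. Replace $f_i$ by $f_i\tau_i$ at $X$, and make the translated change at $X+1$. For each $i$, these two changes join two different pairs among the three cycles. They therefore produce a Hamiltonian cycle.

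It remains to check disjointness. Two permutations of three symbols disagree everywhere exactly when they are distinct and have the same sign. Thus $f_1$ and $f_2$ have the same sign, and so do $f_1\tau_1$ and $f_2\tau_2$. The latter two are distinct, because $f_1\tau_1(e)=e'$, whereas $f_2\tau_2(e)$ is $f_2(a_1)$ or $f_2(e)$, neither of which is $e'$. ∎

The next lemma is due to Rowley and Bose [10]. We include a short proof in our notation.

**Lemma 16.** $\Omega(4,n)=3$ for every $n\ge2$.

*Proof.* Let $f(y_1,\dots,y_n)$ be a linear recurrence over $\mathbb F_4$ with primitive characteristic polynomial. The coefficient $\beta$ of $y_1$ is nonzero, and so is $\kappa=1-f(1,\dots,1)$.

For $z\in\mathbb F_4$, let $F_z$ consist of the arcs $yb$ with $b=f(y)+\kappa z$. These four cycle covers are arc-disjoint. Each is a translate of $F_0$, so $F_z$ consists of the loop at $z^n$ and one further cycle.

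For $z\ne0$, add to $F_z$ the switch at context $z^{n-1}$ with tails $\{z,\,z+\kappa z/\beta\}$. It joins the two cycles. Since the characteristic is two, its extra arcs belong to $F_0$. The three contexts are distinct, so the three switched covers are arc-disjoint. Apply Lemma 3. ∎

### 5.3 All alphabets and all orders

**Theorem 17.** For all $d\ge2$ and $n\ge2$, the graph $B(d,n)$ has $d-1$ arc-disjoint Hamiltonian cycles. That is, $\Omega(d,n)=d-1$.

*Proof.* For $d=2$ this is the existence of binary de Bruijn sequences. For $d=3$ and $d=4$ it is Lemmas 15 and 16.

Let $d\ge5$. A seed exists by Theorem 10, Theorem 12 or Lemma 13, so Theorem 5 applies and gives the case $n=2$. The case $n=3$ follows from Theorems 1 and 5 if $d\ne6$, and from Lemma 14 if $d=6$. For $n\ge4$, Theorem 5 derives order $n$ from order $n-2$. ∎

## 6 Conclusions and Future Directions of Research

We have proved the conjecture of Bond and Iványi. The case $n=2$ also gives the $d-1$ pairwise compatible Euler tours of the complete digraph with loops conjectured in [2]. Local orderings allow a solution of order $k$ to serve as the recoding rule for order $k+2$, so the explicit constructions can be confined to order two.

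Two questions remain. First, for $n=2$ and $d\ge5$ our sequences can be taken to be the images of one sequence under a cyclic permutation of $d-1$ symbols. We do not prove that this symmetric form, considered in [7], is attainable for every order. Second, our proof chooses the switches to toggle by inspecting whole cycles. It would be useful to have a rule that generates each of the $d-1$ sequences symbol by symbol, in space polynomial in $d$ and $n$.
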